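# Hamiltonian thermodynamics of $d$-dimensional charged anti-de Sitter black holes in general second-order theories with spherical, planar, and hyperbolic topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Hamiltonian thermodynamics of Reissner-Nordström-anti-de Sitter black holes in $d\geq4$ dimensions to the general two-dimensional Horndeski action, with couplings that may depend on the electric charge. This covers Lovelock and quasi-topological gravities with nonlinear and nonminimally coupled electrodynamics. An exact off-shell change of variables brings the action to Kuchař form, with no need to invert the momenta or to know the solutions in closed form. We find the surface terms, the reduced Hamiltonian, and the grand canonical effective action for all three horizon topologies. We then prove that planar black holes have a unique stable equilibrium at every temperature and potential, for any gravitational couplings on a nondegenerate branch and any electromagnetic energy strictly convex in the charge density. The coupling of this energy to the curvature can be arbitrarily strong. The same holds for hyperbolic black holes under explicit convexity conditions, and an example shows that some such condition is needed.

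## I. Introduction

The partition function of a black hole can be obtained from a Euclidean path integral [1] or from a Lorentzian Hamiltonian theory. The second route was opened by Louko and Whiting [2], who built on the canonical transformation of Kuchař [3]. One considers slices running from the bifurcation surface to an outer boundary, solves the constraints, quantizes the remaining degrees of freedom, and continues the evolution operator to imaginary time.

The method was applied to four-dimensional charged anti-de Sitter (AdS) black holes in [4], to two-dimensional dilaton gravity with the usual kinetic term in [5], and to neutral five-dimensional Gauss-Bonnet black holes in a box in [6]. Dias and Lemos [7] treated Einstein-Maxwell-AdS theory for all $d\geq4$ and all three topologies. They obtained a single effective action, and found phase transitions only for spherical horizons.

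Later work enlarged the class of theories. Kunstatter, Maeda, and Taves carried out the Kuchař reduction for spherical, asymptotically flat Lovelock black holes [8], and introduced dilaton theories designed to have an explicit mass function [9]. These are special two-dimensional Horndeski theories [10], as are the reductions of quasi-topological gravities [11]. Borissova [12] derived the first law for the theories whose solutions obey $g_{tt}g_{rr}=-1$. Lorentzian path integrals lead to integrals of the Louko-Whiting type, with the Wald entropy expected in the exponent [13].

Two obstacles stand in the way of a general Hamiltonian treatment. First, the momenta are nonlinear in the velocities, and already in [6] the transformation is defined only near classical solutions. Second, a nonminimal coupling of the Maxwell field to the curvature [14,15] in general gives $g_{tt}g_{rr}\neq-1$, with no closed form for the metric or the mass.

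Here we remove both obstacles, and obtain two results.

1. For every nonextremal AdS black hole branch of the general second-order action, we perform the Hamiltonian reduction and derive the effective action. Einstein-Maxwell theory gives back the action of [7].
2. We prove the absence of phase transitions for planar and hyperbolic horizons in a class of theories labeled by two free functions. The proof uses a convexity property of the radial field equation and needs no explicit solution.

The use of a first integral as a canonical coordinate is borrowed from [3] and from the Poisson sigma model approach to dilaton gravity [16]. That the horizon term of a Hamiltonian gives the Wald entropy is also known [17]. To our knowledge, the reduction with its boundary terms has not been done for this class, and the second result is new.

Section II describes the theories and their black holes, Sec. III the Hamiltonian formalism, and Sec. IV the thermodynamics. Section V concludes. Newton's constant, $c$, $\hbar$, and $k_{\rm B}$ are set to one.

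## II. Charged black holes in $d$ dimensions in second-order theories

### A. The theories

Let $n=d-2\geq2$, and consider

$$ds^2=g_{ab}\,dx^adx^b+R^2(d\Omega^k_n)^2 . \tag{1}$$

The angular metric is compact, with curvature $k=1,0,-1$ and area $\Sigma$. The metric $g_{ab}$, the radius $R$, and the vector potential $A$ live in two dimensions. Write $X=(\nabla R)^2$, and let $\mathcal R$ and $\epsilon$ be the scalar curvature and volume form of $g_{ab}$. The reduced action is

$$I=\int\Big[\frac{S(R,Q)}{4\pi}\,\mathcal R+G(R,X,Q)\,\nabla R\cdot\nabla X+V(R,X,Q)\Big]\epsilon+\int Q\,dA . \tag{2}$$

The functions $S,G,V$ are arbitrary and smooth, also at $X=0$. The scalar $Q$ is the momentum of the gauge field. Subscripts denote partial derivatives. Define

$$\sigma=\frac{S}{2\pi},\qquad B=\sigma_R-2XG,\qquad U=V-X\sigma_{RR} . \tag{3}$$

Every smooth pair $(B,U)$ arises in this way, since one can take $\sigma_R=B|_{X=0}$ and solve for $G$ and $V$. At constant $Q$, these are the two free functions that specify the general second-order field equations for a metric and a scalar in two dimensions [10].

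Our main family of examples is built from two functions $W(\psi)$ and $\mathcal E(\psi,x)$, where

$$\psi=\frac{k-X}{R^2},\qquad x=\frac{Q}{R^n},\qquad m=R^{n+1}W(\psi). \tag{4}$$

It is defined by

$$B=2R^{n-1}W'(\psi),\qquad U=m_R-R^n\mathcal E,\qquad S=4\pi\int^R R^{n-1}W'(k/R^2)\,dR . \tag{5}$$

It contains the following theories.

- Einstein-Maxwell theory has $W=\frac{n\Sigma}{16\pi}(l^{-2}+\psi)$ and $\mathcal E=x^2/2\Sigma$.
- Lovelock gravity has a polynomial $W$, as one sees by inserting Eq. (3.5) of [8] into (3). Quasi-topological gravities give more general $W$ [11].
- Nonlinear electrodynamics has $\mathcal E=\mathcal E(x)$, the Legendre transform of its Lagrangian.
- The second-order nonminimal couplings [14,15] contract two field strengths and $p$ Riemann tensors with a generalized Kronecker delta. A radial electric field uses up both two-dimensional indices, so each Riemann tensor contributes a factor $\psi$. Hence $\mathcal E=x^2/[2\Sigma Z(\psi)]$, with $Z$ a polynomial. Horndeski's original coupling has $Z$ linear.

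For this family we take $\psi$ in an open interval $J$ on which $W'>0$. We assume that $W$ vanishes at a point $-L^{-2}\in J$, which is the AdS vacuum, and that $\mathcal E=\mathcal E_x=0$ at $x=0$.

### B. Black hole solutions: metric and vector potential

Section III shows that the solutions are governed by the equation

$$B\,\frac{dX}{dR}=2U,\qquad Q=\text{const}. \tag{6}$$

A *black hole branch* is a smooth family of solutions $X=F(R,M,Q)$ of (6), labeled one-to-one by $(M,Q)$ in an open set $\mathcal B$. We require that $F$ have a simple zero at $R=R_{\rm h}(M,Q)$, that $F>0$ for $R>R_{\rm h}$, and that $B>0$ and $F_M<0$ for $R\geq R_{\rm h}$.

Solving for the label gives a function $M(R,X,Q)$. It is constant along solutions, so

$$dM=\mathcal N\big(U\,dR-\tfrac12B\,dX\big)+M_Q\,dQ,\qquad \mathcal N=-\frac{2}{BF_M}>0 . \tag{7}$$

The integrating factor $\mathcal N$ will be the redshift factor of the metric:

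$$g_{ab}dx^adx^b=-\mathcal N^2F\,dT^2+\frac{dR^2}{F}, \tag{8}$$

$$A=\Big[M_Q-\sigma_Q\frac{(\mathcal N^2F)_R}{2\mathcal N}+\sigma_{RQ}\,\mathcal NF\Big]dT . \tag{9}$$

The branch is *asymptotically AdS* if, as $R\to\infty$ and locally uniformly on $\mathcal B$, one has $F/R^2\to L^{-2}$, $\mathcal N\to1$, and each term in the bracket of (9) tends to zero. These are the only hypotheses used in Sec. III.

They hold for the family (5). Put $u=W(\psi)$ and $E(u,x)=\mathcal E(\psi,x)$. Then (6) reads

$$\frac{dm}{dR}=R^nE\Big(\frac{m}{R^{n+1}},\frac{Q}{R^n}\Big). \tag{10}$$

Write $E=x^2\hat E$, with $\hat E$ smooth, and $\varrho=1/R$. The equation becomes $dm/d\varrho=-Q^2\varrho^{n-2}\hat E$, which is regular at $\varrho=0$. So each pair $(M,Q)$ determines one solution with $m\to M$ at infinity, and the dependence on $(M,Q)$ is smooth.

Let $\mathcal B$ consist of the pairs for which the first zero of $F$, coming from infinity with $\psi\in J$, exists and is simple. This set is open. Linearizing (10) gives

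$$\mathcal N=\exp\int_R^\infty E_u\,\frac{dR}{R},\qquad M_Q=\int_R^\infty\mathcal N E_x\,dR , \tag{11}$$

with the integrals taken along the solution. Since $E_u=O(x^2)$ and $E_x=O(x)$, the asymptotic conditions follow.

## III. Hamiltonian thermodynamics formalism

### A. ADM form of the metric and vector potential

We write

$$g_{ab}dx^adx^b=-N^2dt^2+\Lambda^2(dr+N^rdt)^2,\qquad A=\Gamma\,dr+\Phi\,dt . \tag{12}$$

Dots and primes on fields denote $\partial_t$ and $\partial_r$. With $v=(\dot R-N^rR')/N$, one has $X=R'^2/\Lambda^2-v^2$.

The slices begin at the bifurcation surface $r=0$ and end at infinity. For $r>0$ we admit all fields with $R'>0$ and $X>0$ such that $(R,X,Q)$ lies in the region swept out by the branch. No field equation is imposed. In particular, $M(R,X,Q)$ and $Q$ are functions of $t$ and $r$.

### B. Reconstruction, canonical transformation, and action

Introduce the one-form

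$$\tau=\frac1X\Big[\frac{NR'}{\Lambda}\,dt+v\Lambda\,(dr+N^rdt)\Big]. \tag{13}$$

The forms $e^0=\sqrt X\,\tau$ and $e^1=dR/\sqrt X$ are orthonormal, so the metric is $-X\tau^2+dR^2/X$ and $\epsilon=\tau\wedge dR$. Let $\omega$ be their connection form, defined by $de^0=e^1\wedge\omega$ and $de^1=e^0\wedge\omega$. Then

$$\mathcal R\,\epsilon=2\,d\omega,\qquad dR\wedge\omega=X\,d\tau+\tfrac12\,dX\wedge\tau,\qquad (\nabla R\cdot\nabla X)\,\epsilon=X\,\tau\wedge dX . \tag{14}$$

The curvature term in (2) is therefore

$$\sigma\,d\omega=d(\sigma\omega-\sigma_RX\tau)-\tau\wedge\big(X\,d\sigma_R+\tfrac12\sigma_R\,dX\big)+\sigma_Q\,\omega\wedge dQ .$$

Adding the other terms and using (3), the Lagrangian two-form becomes

$$\mathbf L=\tau\wedge\big(U\,dR-\tfrac12B\,dX\big)+\big(A+\sigma_Q\omega-X\sigma_{RQ}\tau\big)\wedge dQ+d\big(\sigma\omega-\sigma_RX\tau+QA\big).$$

Now define

$$\theta=\frac{\tau}{\mathcal N},\qquad \mathcal A=A+\sigma_Q\,\omega-X\sigma_{RQ}\,\tau-M_Q\,\theta . \tag{15}$$

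By (7), and up to the exact form displayed above,

$$\mathbf L=\theta\wedge dM+\mathcal A\wedge dQ . \tag{16}$$

The change of variables $(g_{ab},R,A,Q)\mapsto(\theta,M,R,\mathcal A,Q)$ has a local inverse on the whole admitted set of fields. Indeed, $X=F(R,M,Q)$ and $\tau=\mathcal N\theta$ determine the metric, and (15) then determines $A$.

The field equations are thus $dM=dQ=d\theta=d\mathcal A=0$. Writing $\theta=dT$ and $\mathcal A=d\xi$ gives (6), (8), and, up to gauge, (9). Here one uses $\omega=(\mathcal N^2F)_R\,dT/2\mathcal N$ on solutions.

The new momenta and multipliers are the components

$$\theta=-N^Mdt-P_M\,dr,\qquad \mathcal A=-N^Qdt-P_Q\,dr . \tag{17}$$

For instance, $P_M=-\Lambda v/(\mathcal NX)$, which is Kuchař's momentum when $\mathcal N=1$. The field $R$ does not appear in (16). We make this gauge freedom explicit by introducing $N^R=\dot R$ with a multiplier $P_R$. The bulk action is then

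$$I_{\rm bulk}=\int dt\int_0^\infty dr\,\big(P_M\dot M+P_R\dot R+P_Q\dot Q-N^MM'-N^RP_R-N^QQ'\big). \tag{18}$$

It is in canonical form, with constraints $M'=P_R=Q'=0$. The metric is reconstructed from

$$\Lambda^2=\frac{R'^2}{F}-\mathcal N^2FP_M^2,\qquad N\Lambda=\mathcal N(P_MN^R-N^MR'),\qquad \Lambda^2N^r=\frac{N^RR'}{F}-\mathcal N^2FN^MP_M , \tag{19}$$

and the phase space is restricted by $\Lambda^2>0$. At no point was a gravitational momentum solved for a velocity.

### C. Fall-off conditions and surface terms

At $r=0$ we take $M,R,Q$ and the three multipliers to be smooth and even in $r$, and the momenta to be smooth and odd. We require $N^R(0)=0$ and

$$R=R_0+R_2r^2+O(r^4),\qquad X=X_2r^2+O(r^4),\qquad R_2,X_2>0 .$$

Thus $R_0=R_{\rm h}(M_0,Q_0)$, where the subscript $0$ refers to $r=0$. By (19), $\Lambda$ is finite there and $N$ vanishes linearly.

At infinity we require, with the corresponding conditions on derivatives,

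$$R-r,\ \ M-M_+,\ \ Q-Q_+,\ \ N^R,\ \ N^Q+\Phi_+=O(r^{-1}),$$
$$P_R,\ \ P_Q,\ \ N^M+N_+=O(r^{-2}),\qquad P_M=O(r^{-3}).$$

These conditions make (18) convergent, are preserved by the evolution, and give $\Lambda\sim L/r$ and $N\sim N_+r/L$. They are the same for all $d$, $k$, and couplings.

At the horizon we define

$$N_0=\frac{N'}{\Lambda}\Big|_{r=0}=-\frac{\mathcal NN^MX_2}{2R_2},\qquad \Phi_0=-N^Q-M_QN^M-\sigma_QN_0 . \tag{20}$$

The quantity $N_0$ is the rate at which the slices are boosted about the bifurcation surface. By (15), on solutions $\Phi_0$ and $\Phi_+$ are the values of $\Phi$ at the two ends.

We hold $N_0,\Phi_0,N_+,\Phi_+$ fixed, as well as $M,R,Q$ on the initial and final slices, and add

$$I_{\partial}=\int dt\,\Big(\frac{N_0}{2\pi}S(R_0,Q_0)+\Phi_0Q_0-N_+M_+-\Phi_+Q_+\Big). \tag{21}$$

We now check that this gives a well-defined variational principle. The variation of (18) leaves the boundary terms

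$$N_+\delta M_++\Phi_+\delta Q_++N^M\delta M_0+N^Q\delta Q_0 .$$

The first two cancel against the variation of (21). At $X=0$, Eqs. (7) and (3) give $\delta M_0=\mathcal NU\,\delta R_0+M_Q\,\delta Q_0$ and $\sigma_R=B$. The terms in $\delta Q_0$ then cancel by the definition of $\Phi_0$, and what remains is

$$\big(\mathcal NUN^M+BN_0\big)\,\delta R_0 .$$

The bulk constraints $M'=Q'=0$ imply $X_2/R_2=2U/B$, so this term vanishes by (20). The stationary points of $I_{\rm bulk}+I_\partial$ are therefore exactly the solutions with the given boundary data.

### D. Hamiltonian reduction

The constraints give $M=\mathbf m(t)$, $Q=\mathbf q(t)$, and $P_R=0$. The action reduces to

$$I=\int dt\,(\mathbf p_{\mathbf m}\dot{\mathbf m}+\mathbf p_{\mathbf q}\dot{\mathbf q}-\mathbf h),\qquad \mathbf p_{\mathbf m}=\int_0^\infty P_M\,dr,\qquad \mathbf p_{\mathbf q}=\int_0^\infty P_Q\,dr,$$

with

$$\mathbf h=N_+\mathbf m+(\Phi_+-\Phi_0)\,\mathbf q-\frac{N_0}{2\pi}\,S\big(R_{\rm h}(\mathbf m,\mathbf q),\mathbf q\big). \tag{22}$$

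The momentum $\mathbf p_{\mathbf m}$ is the difference of Killing times between the ends of the slice. A slice $T(R)$ is spacelike when $|dT/dR|<1/(\mathcal NF)$. The integral of the right-hand side diverges at the horizon, so $\mathbf p_{\mathbf m}$ takes all real values. The condition is also convex in $T(R)$, so slices with the same endpoints are connected by gauge transformations. The reduced phase space is the cotangent bundle of $\mathcal B$.

### E. Quantum theory and partition function

From here we follow the prescription of [2,7]. The Hilbert space is $L^2(\mathcal B;\mu\,d\mathbf m\,d\mathbf q)$, with $\mu$ a slowly varying positive weight. The evolution operator is multiplication by $\exp(-i\int\mathbf h\,dt)$.

The grand canonical ensemble at temperature $\mathbf T=1/\beta$ and potential $\phi$ corresponds to

$$\int N_+dt=-i\beta,\qquad \int N_0\,dt=-2\pi i,\qquad \int(\Phi_+-\Phi_0)\,dt=i\beta\phi .$$

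The trace is renormalized as in [2], by removing its constant divergent factor.

## IV. Thermodynamics

### A. Effective action and critical points

We use $(R_{\rm h},Q)$ as coordinates on $\mathcal B$ and absorb the Jacobian into the weight. The partition function is

$$\mathcal Z=\int\tilde\mu\,dR_{\rm h}\,dQ\;e^{-I_*},\qquad I_*=\beta\big[M(R_{\rm h},0,Q)-\phi\,Q\big]-S(R_{\rm h},Q). \tag{23}$$

This is the first result. It holds for every asymptotically AdS branch of (2), in every dimension and topology.

By (7), the critical points of $I_*$ are given by

$$\mathbf T=\frac{\mathcal NU}{2\pi B}\Big|_{X=0},\qquad \phi=\big(M_Q-\mathbf T\,S_Q\big)\big|_{X=0}. \tag{24}$$

The first expression is the Hawking temperature $\mathcal NF_R/4\pi$ of (8). The second is the potential difference of (9) between horizon and infinity. Thus $dM=\mathbf T\,dS+\phi\,dQ$ along the whole branch.

For the family (5), the mass and temperature are

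$$M=R_{\rm h}^{n+1}W\Big(\frac{k}{R_{\rm h}^2}\Big)+\int_{R_{\rm h}}^\infty R^nE\,dR,\qquad \mathbf T=\frac{\mathcal NR_{\rm h}\,(K-E)}{4\pi W'}\Big|_{X=0}, \tag{25}$$

where

$$K(\psi)=(n+1)W-2\psi W' .$$

### B. The most stable solutions and phase transitions

#### 1. Analysis in $d$ dimensions

In the saddle point approximation the grand potential is $\Omega=\mathbf T\inf I_*$. A phase transition is a point at which $\Omega(\mathbf T,\phi)$ is not smooth.

Consider the family (5), with $0\in J$ and $E_{xx}>0$, in either of two cases.

**(P)** $k=0$. No further condition is imposed.

**(H)** $k=-1$. The function $K$ has a zero $\psi_*<0$ in $J$, and on $[\psi_*,0]$

$$2\psi W''\leq(n-2)W',\qquad (n+1)WW''\leq(n-2)W'^2 . \tag{26}$$

In addition, $E$ is jointly convex in $(u,x)$ for $W(\psi_*)\leq u\leq W(0)$. The branch consists of the horizons with $\psi>\psi_*$, the value $\psi_*$ being that of the neutral extremal black hole.

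The second result is the following.

**Theorem.** *In cases (P) and (H), the mass $M(S,Q)$ has a positive definite Hessian. For every $\mathbf T>0$ and every real $\phi$, the effective action has exactly one critical point. This point is the global minimum and depends smoothly on $(\mathbf T,\phi)$. Hence there is no phase transition.*

The proof has four steps. Throughout, $s=R^n$. Convexity gives $E\geq0$, and also

$$xE_x-zE_u\geq0 \tag{27}$$

for $z=0$ in case (P), and for $z\geq0$ with $u+z\leq W(0)$ in case (H). Indeed, $0=E(u+z,0)\geq E+zE_u-xE_x$.

*Step 1: the black holes.* On the surface $X=0$ one has $\psi=ks^{-2/n}$. Put $y(s)=sW(\psi)$ and $z=-2\psi W'/n\geq0$ there. Differentiation gives

$$\frac{dy}{ds}=u+z,\qquad s\,\frac{d^2y}{ds^2}=-\frac{2\psi}{n^2}\big[(n-2)W'-2\psi W''\big]\geq0 . \tag{28}$$

Since $dy/ds\to W(0)$ as $s\to\infty$, it follows that $u+z\leq W(0)$, and (27) applies.

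On the same surface $U=R^n(K-E)$. In case (H), the first inequality in (26) gives $K'\geq W'>0$. So in both cases, at fixed $Q$,

$$R\,\frac{d}{dR}(K-E)=-2\psi K'+n\,(xE_x-zE_u)\geq0 .$$

Start a solution of (6) at $X=0$ with $K-E>0$. It cannot return to $X=0$, because there it would have $dX/dR=2U/B>0$. Hence $u\leq W(0)$ along it. Also $m$ is nondecreasing, so $u$ stays above the smaller of $0$ and its initial value. By (10), $m$ converges at infinity.

The branch is therefore exactly the set

$$\mathcal D=\{(R_{\rm h},Q):\ K-E>0\ \text{ at }X=0\}.$$

It is connected, since $R_{\rm h}$ ranges over an interval and, for each $R_{\rm h}$, $Q$ ranges over an interval containing $0$.

*Step 2: convexity of the radial flow.* Fix a point of $\mathcal D$. Write the tangent line to the curve $y(s)$ at this point as $su=\lambda_0s-c$. Thus $\lambda_0=u+z\leq W(0)$ and $c=sz$. One has $c=0$ in case (P) and $c>0$ in case (H).

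Keep $c$ fixed. Along any solution of (10), define

$$z=\frac cs,\qquad \lambda=u+z,\qquad D=(n+1)\lambda-z-E(\lambda-z,x).$$

At the chosen horizon, $\lambda=\lambda_0$ and $D=K-E>0$. Equation (10) gives

$$R\,\frac{d\lambda}{dR}=-D,\qquad R\,\frac{dD}{dR}=-(n+1-E_u)\,D+n\,(z+xE_x-zE_u).$$

As long as $D>0$, $\lambda$ decreases, and the last term is nonnegative by (27). The linear differential inequality that results keeps $D$ positive for all $R$.

So $\lambda$ decreases strictly from $\lambda_0$ to $0$. The same holds for all nearby initial values $(s,Q)$ at $\lambda=\lambda_0$. Using $\lambda$ as the independent variable, we get

$$-\frac{ds}{d\lambda}=f(\lambda,s,Q),\qquad f=\frac{ns}{D}. \tag{29}$$

At fixed $\lambda$, the function $f$ is $s$ times a function of $(z,x)=(c,Q)/s$. Its Hessian in $(s,Q)$ is therefore

$$\mathrm{Hess}f=ns\Big[\frac{2(\delta D)^2}{D^3}+\frac{E_{uu}\,\delta u^2+2E_{ux}\,\delta u\,\delta x+E_{xx}\,\delta x^2}{D^2}\Big]\geq0, \tag{30}$$

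where

$$\delta u=\frac{c\,\delta s}{s^2},\qquad \delta D=\delta u-E_u\,\delta u-E_x\,\delta x .$$

In case (P) one has $\delta u=0$, so only $E_{xx}>0$ is used.

Now vary the initial $(s,Q)$ along a straight line. The second variation of the solution of (29) obeys

$$-\frac{d}{d\lambda}\,\delta^2s=f_s\,\delta^2s+\mathrm{Hess}f,\qquad \delta^2s=0\ \text{ at }\lambda=\lambda_0 .$$

Hence $\delta^2s\geq0$ for all $\lambda<\lambda_0$.

Let $\mathcal M_\lambda(s,Q)$ be the mass of the solution passing through $(s,Q)$ at the level $\lambda$. By (7),

$$\partial_s\mathcal M_\lambda=\mathcal NRD/n>0 .$$

The function $\mathcal M_{\lambda_0}$ is the pointwise limit, as $\lambda\to0$, of

$$m=\lambda s^{1+1/n}-c\,s^{1/n}$$

evaluated on the solution of (29). This expression is convex in $s$. It is also increasing at the points reached, its derivative being $R(D+E)/n$. It is therefore convex in the initial data, and so is its limit. Thus $\mathcal M_{\lambda_0}$ is convex near the chosen point. The same argument applies to every $\mathcal M_\lambda$ along the solution.

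The convexity is strict. From $\mathcal M_{\lambda_0}=\mathcal M_\lambda(s(\lambda),Q)$ we obtain

$$\delta^2\mathcal M_{\lambda_0}\geq\partial_s\mathcal M_\lambda\,\delta^2s .$$

The right-hand side is positive for some $\lambda$, unless (30) vanishes along the entire solution. Suppose that it does vanish.

- In case (H), we then have $\delta D=0$ and $E_{ux}\delta u+E_{xx}\delta x=0$. At large $R$ these give $\delta x=O(x)\,\delta u$ and $0=\delta D=[1+O(x^2)]\,\delta u$. So $\delta s=\delta Q=0$ there, and the variation is trivial.
- In case (P), we have $\delta x=0$, so the variation is proportional to $(s,Q)$. By the scaling symmetry of (10), $\mathcal M_{\lambda_0}$ is homogeneous of degree $1+1/n$. It is also positive, so $\delta^2\mathcal M_{\lambda_0}>0$ in this direction too.

Hence $\mathcal M_{\lambda_0}$ has a positive definite Hessian.

*Step 3: the Hessian of $M(S,Q)$.* Vary the horizon data along a straight line in $(S,Q)$. Two effects must be added to Step 2. The curve $y(s)$ bends away from its tangent, and the derivative of the mass with respect to $su$ at fixed $s$ is $\mathcal NR$. Also, $dS/ds=4\pi W'/n$ implies

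$$\delta^2s=\frac{2\psi W''}{n\,s\,W'}\,\delta s^2 .$$

Combining these with (28), we find

$$\delta^2M=\mathrm{Hess}\,\mathcal M_{\lambda_0}-\frac{2\psi\,\mathcal NR\,\delta s^2}{n^2sW'}\Big[(n-2)W'^2-2\psi W'W''-DW''\Big]. \tag{31}$$

In case (P) the last term vanishes, because $\psi=0$. In case (H), $\psi<0$ and $0<D\leq K$. The bracket is affine in $D$, and it is nonnegative at $D=0$ and at $D=K$ by the two inequalities in (26). So $\delta^2M>0$ in both cases.

*Step 4: uniqueness and global stability.* By Step 3, the map $(R_{\rm h},Q)\mapsto(\mathbf T,\phi)$ from $\mathcal D$ to the half-plane $\mathbf T>0$ is a local diffeomorphism. We show that it is proper.

On $\mathcal D$ one has $E<K\leq(n+1)W(0)$. Since $E_{xx}>0$, the horizon value $x_{\rm h}$ is bounded. Along all the exterior solutions, $(u,x)$ therefore stays in one compact set. On that set $|E_u|\leq Cx^2$ and $xE_x\geq x^2/C$, where $C$ denotes a positive constant.

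Equations (11) and (25) then show that $\mathcal N$ is bounded above and away from zero, and that

$$C^{-1}R_{\rm h}(K-E)\leq\mathbf T\leq C\,R_{\rm h}(K-E),\qquad |\phi|\geq C^{-1}R_{\rm h}|x_{\rm h}| .$$

Let $(\mathbf T,\phi)$ range over a compact subset of the half-plane. Then $R_{\rm h}$ is bounded away from zero. It is also bounded above, since $R_{\rm h}\to\infty$ would force $x_{\rm h}\to0$, then $K-E\to(n+1)W(0)>0$, and then $\mathbf T\to\infty$. It follows that $K-E$ is bounded away from zero. The preimage is thus compact in $\mathcal D$.

A proper local diffeomorphism between connected manifolds is a covering, and the half-plane is simply connected. The map is therefore a diffeomorphism, and the critical point is unique and smooth in $(\mathbf T,\phi)$.

Let $\Omega_{\rm c}(\mathbf T,\phi)$ be the critical value of $M-\mathbf TS-\phi Q$. Its gradient is $-(S,Q)$, and its Hessian is minus the inverse of that of $M$. So it is concave on the half-plane. Take any point $(S_1,Q_1)$ of the branch, with mass $M_1$, temperature $\mathbf T_1$, and potential $\phi_1$. Concavity gives

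$$\Omega_{\rm c}(\mathbf T,\phi)\leq\Omega_{\rm c}(\mathbf T_1,\phi_1)-S_1(\mathbf T-\mathbf T_1)-Q_1(\phi-\phi_1)=M_1-\mathbf TS_1-\phi Q_1 .$$

The critical point is therefore the global minimum, and $\Omega=\Omega_{\rm c}$. This completes the proof. ∎

#### 2. Comparison with other results

*(a) Einstein-Maxwell theory.* Put $a=\Sigma/16\pi$ and $Q=4a\sqrt{2\pi n(n-1)}\,\mathbf q$. Equations (23) and (25) give

$$I_*=\beta an\,R_{\rm h}^{n-1}\big(l^{-2}R_{\rm h}^2+k+\mathbf q^2R_{\rm h}^{-2(n-1)}\big)-\beta\phi Q-4\pi aR_{\rm h}^n .$$

This is the effective action of Dias and Lemos [7], with its Hawking-Page transition for $k=1$. Their conclusions for $k=0$ and $k=-1$ are special cases of the theorem.

*(b) Planar horizons.* For Lovelock gravity, the entropy in (5) is the known one [17], and the stability of neutral planar black holes follows from their explicit form [18]. Case (P) adds any strictly convex nonlinear electrodynamics, such as Born-Infeld theory. It also adds the whole series of nonminimal couplings, as long as $Z>0$ on $[-L^{-2},0]$. The electrically charged AdS black holes of the simplest such theory were studied in [15] for small coupling or small charge. No smallness is needed here.

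*(c) Hyperbolic horizons.* Einstein gravity satisfies (26) for all $d\geq4$. A function $x^2/Z$ is jointly convex when $Z$ is positive and concave. Case (H) thus covers Einstein gravity with any strictly convex nonlinear electrodynamics. It also covers Horndeski's coupling of either sign, as long as $Z>0$ on $[\psi_*,0]$, where $\psi_*=-(n+1)/[(n-1)l^2]$.

For Gauss-Bonnet gravity in $d=5$, take $W\propto l^{-2}+\psi+\alpha l^2\psi^2$. Then $\psi_*=-2/l^2$, and (26) holds for

$$-\tfrac14\leq\alpha\leq\tfrac18 .$$

This range contains the interval $-\frac7{36}\leq\alpha\leq\frac9{100}$ allowed by boundary causality [19].

*(d) A hyperbolic transition.* Some condition on $W$ is needed for $k=-1$, in line with the phase diagrams found in [20]. Take $d\geq8$, Maxwell theory, $\phi=0$, and

$$W=1+\tfrac13(1+\psi)^3+\varepsilon\psi ,$$

with $\varepsilon>0$ small. At fixed $R_{\rm h}$ the minimum of $I_*$ is at $Q=0$.

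For $-1\leq\psi\leq0$ one has $K>0$. For $w=-1-\psi>0$ and $\varepsilon=0$,

$$K=n+1+2w^2-\tfrac{n-5}{3}w^3 ,$$

which has a single, simple, positive root. This remains true for small $\varepsilon$. Hence $\mathbf T=R_{\rm h}K/4\pi W'$ runs from $0$ to $\infty$ along the branch. It is not monotonic, being of order $1/\varepsilon$ at $R_{\rm h}=1$ and of order one at $R_{\rm h}=2$.

The minimizing radius is nondecreasing in $\mathbf T$. If it were continuous it would sweep the whole branch, and $\mathbf T(R_{\rm h})$ would be monotonic. So it jumps, and there is a first-order transition. The same theory has no transition for $k=0$, by case (P).

### C. Thermodynamic quantities for the solution containing a black hole

In cases (P) and (H), at large $R_{\rm h}$ the mass grows at least as $R_{\rm h}^{n+1}$, while $S$ and $Q$ are $O(R_{\rm h}^n)$. The integral (23) therefore converges for any weight of at most polynomial growth.

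In the saddle point approximation $\ln\mathcal Z\simeq-\beta\Omega$. The mean energy, mean charge, and entropy are the values of $M$, $Q$, and $S$ at the unique solution of (24). The heat capacities are

$$C_Q=\frac{\mathbf T}{M_{SS}},\qquad C_\phi=\frac{\mathbf T\,M_{QQ}}{M_{SS}M_{QQ}-M_{SQ}^2},$$

and both are positive at every temperature and potential.

## V. Conclusions

The reduced Hamiltonian (22) and the effective action (23) hold for every nonextremal AdS black hole branch of the second-order action (2), for all $d\geq4$ and all three topologies. The mass is the first integral of one ordinary differential equation, and its integrating factor is the redshift factor of the metric. The entropy is $4\pi$ times the coefficient of the two-dimensional curvature, evaluated at the horizon.

In the family (5), the absence of planar phase transitions follows from strict convexity of the electromagnetic energy, whatever the curvature couplings. For hyperbolic horizons it holds under conditions (H), which are sufficient but are not claimed to be necessary, and it can fail without them.

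The scope is that of [7] in two respects. The passage from (22) to (23) uses the Louko-Whiting prescription, which leaves the weight undetermined. Also, the ensemble contains only metrics of the form (1), so competitors such as the AdS soliton [21] are not included.
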